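\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\defin}[1]{\emph{#1}}
\newcommand{\kr}{\kappa_\rho}

\title{\MakeUppercase{Prescribed Leaves in 3-Connected Planar Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{robust connectivity} of a connected graph $G$ is the largest $\kappa$ such that, for every set $R$ of vertices, some spanning tree of $G$ has at least $\kappa|R|$ leaves in $R$. Bradshaw, Masa\v{r}\'ik, Novotn\'a and Stacho showed that its infimum over $3$-connected planar graphs lies between $21/256$ and $1/3$. We prove that the infimum is $1/3$. More strongly, the vertices of every $3$-connected planar graph can be partitioned into three induced linear forests, each of which has a connected complement. This has applications to packing connected dominating sets and to flexible list colouring. The proof extends to $3$-connected graphs of Euler genus $g$, where it gives a spanning tree with at least $|R|/3-O(\sqrt{g|R|})$ leaves in $R$.
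\end{abstract}

{\small\noindent\textbf{Keywords.} robust connectivity, spanning trees, connected domination, planar graphs, linear forests\par}

\section{Introduction}

Let $G$ be a connected graph\footnote{Graphs are finite and simple. A $3$-connected graph has at least four vertices.} and let $\Lambda(T)$ denote the set of leaves of a tree $T$. The \defin{robust connectivity} of $G$ is
\[
  \kr(G):=\min_{\emptyset\ne R\subseteq V(G)}\ \max_{T}\ \frac{|R\cap\Lambda(T)|}{|R|}\enspace,
\]
where $T$ ranges over the spanning trees of $G$. In words, an adversary names a set $R$ of vertices, and we try to turn as many of them as possible into leaves. Bradshaw, Masa\v{r}\'ik and Stacho \cite{bms} introduced this parameter in their work on flexible list colouring.

The choice $R=V(G)$ gives the classical problem of finding a spanning tree with many leaves or, equivalently, a small connected dominating set. Every connected $n$-vertex graph of minimum degree at least $3$ has a spanning tree with at least $n/4+2$ leaves \cite{kw}. The bound rises to $(n+4)/3$ for $3$-connected cubic graphs \cite{gks}. For planar triangulations, Bose, Dujmovi\'c, Houdrouge, Morin and Odak \cite{bdhmo} obtain $11n/21$ leaves.

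Letting the adversary choose $R$ changes the problem considerably. Robust connectivity can be arbitrarily small for $2$-connected cubic planar graphs, and also for $3$-connected graphs that are not required to be planar \cite{bms}. Bradshaw, Masa\v{r}\'ik, Novotn\'a and Stacho \cite{bmns} showed that planarity and $3$-connectivity together are enough to bound it away from zero. They proved that $\kr(G)\ge 21/256$ for every $3$-connected planar graph $G$, and they constructed such graphs with $\kr(G)\le 1/3+\epsilon$ for every $\epsilon>0$. This left the correct constant open, with a gap of more than a factor of four. To our knowledge, neither bound has been improved since.

We determine the constant.

\begin{thm}\label{main}
  For every $3$-connected planar graph $G$ and every $R\subseteq V(G)$, some spanning tree of $G$ has at least $|R|/3$ leaves in $R$. Consequently, the infimum of $\kr(G)$ over all $3$-connected planar graphs is exactly $1/3$.
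\end{thm}

The tree can always be chosen from a list of three trees that does not depend on $R$. This follows from the next theorem, in which a \defin{linear forest} is a graph whose components are paths.

\begin{thm}\label{partition}
  The vertex set of every $3$-connected planar graph $G$ can be partitioned, in polynomial time, into sets $V_1,V_2,V_3$ such that, for each $c\in\{1,2,3\}$,
  \begin{enumerate}[label=\rm(\alph*),nosep]
    \item $G[V_c]$ is a linear forest; and
    \item $G-V_c$ is connected.
  \end{enumerate}
  In particular, $G$ has three spanning trees such that every vertex is a leaf of at least one of them.
\end{thm}

Without part~(b), this is the theorem of Poh \cite{poh} and Goddard \cite{goddard} that every planar graph can be partitioned into three induced linear forests.

For completeness, here is a small variant of the construction in \cite{bmns} showing that $1/3$ cannot be improved. Let $H$ be a prism with $m\ge 6$ vertices, and orient its edges so that every vertex has an incoming edge. Let $G$ be the truncation of $H$: each vertex of $H$ becomes a triangle, and the $3m/2$ edges of $H$ become a perfect matching between the triangles. Being the graph of a convex polyhedron, $G$ is planar and $3$-connected. Let $R$ consist of the tails of the matching edges. Then $|R|=3m/2$, and each triangle has a vertex outside $R$. If $L\subseteq R$ consists of leaves of a spanning tree, then $G-L$ is connected and meets all $m$ triangles, so it retains at least $m-1$ matching edges. Hence
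\begin{equation}\label{upper}
  |L|\le 3m/2-(m-1)=|R|/3+1\enspace.
\end{equation}

For $3$-connected graphs of Euler genus $g\ge1$, it is shown in \cite{bmns} that $\kr(G)\ge g^{-1/3}/27$, and that this is tight up to a constant factor. We show that the dependence on $g$ is caused only by small sets $R$.

\begin{thm}\label{genus}
  For every $3$-connected graph $G$ of Euler genus $g$ and every $R\subseteq V(G)$, some spanning tree of $G$ has at least $|R|/3-O(\sqrt{g|R|})$ leaves in $R$.
\end{thm}

\subsection{Outline}

\paragraph{Overview of the Approach.}
Our approach resembles the method of Bose et al.\ \cite{bdhmo}. They peel a triangulation from the outside in batches, each attached to what was removed before, so that the set they build stays connected. When greedy steps stop being profitable, they use a $3$-colouring to produce three ways of finishing, and keep the best. We use three colours from the beginning. We grow three connected sets at the same time, and each batch joins two of them. Every vertex is then missed by one of the three sets, so averaging replaces their potential function and works for every $R$ at once.

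Each batch is an induced path, and its colour names the set that it does not join. Three things have to be arranged.
\begin{enumerate}[label=\rm(\arabic*),nosep]
  \item Each new path is adjacent to two earlier paths of different colours. It therefore stays attached whichever other colour is deleted.
  \item Each component that remains is adjacent to at most two paths, so a third colour is always available. Planarity guarantees this once the ends of the new path are chosen correctly.
  \item No component that remains is adjacent only to the new path. We use $3$-connectivity to reroute the path until this holds.
\end{enumerate}
Splitting a region that lies between two paths by a third path goes back to Poh \cite{poh}, and is also used by van den Heuvel et al.\ \cite{hoqrs}. The rerouting in (3) is Tutte's argument for non-separating paths \cite{tutte}. We prove both ingredients in the form we need. They are compatible because (2) depends only on the ends of the path, while (3) changes only its interior.

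\paragraph{Paper Organization.}
Section~\ref{strategy} sets up the peeling process and its invariants. Section~\ref{paths} shows how to choose each path and proves Theorems~\ref{main} and~\ref{partition}. Section~\ref{surfaces} proves Theorem~\ref{genus}. Section~\ref{applications} gives applications, and Section~\ref{conclusions} lists open problems.

\section{The General Strategy}\label{strategy}

Two disjoint vertex sets or subgraphs of $G$ \defin{touch} if some edge of $G$ has an end in each. A set $D\subseteq V(G)$ is a \defin{connected dominating set} if $G[D]$ is connected and every vertex outside $D$ has a neighbour in $D$. We use the following standard fact.

\begin{obs}\label{leaves}
  Let $G$ be a connected graph with at least three vertices and let $L\subseteq V(G)$. Then $G$ has a spanning tree $T$ with $L\subseteq\Lambda(T)$ if and only if $V(G)\setminus L$ is a connected dominating set.
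\end{obs}

\begin{proof}
  Deleting leaves from a tree with at least three vertices leaves a subtree that contains a neighbour of each deleted leaf. Conversely, take a spanning tree of $G-L$ and join each vertex of $L$ to one neighbour outside $L$.
\end{proof}

To cover the plane and other surfaces with one argument, we allow a set of exceptional vertices. In this section and the next, $G$ is a $3$-connected graph and $S\subseteq V(G)$ is a set such that $G-S$ is planar. For Theorems~\ref{main} and~\ref{partition}, only the case $S=\emptyset$ is needed. If $S\neq\emptyset$, let $A:=S$. If $S=\emptyset$, fix an edge $v_1v_2$ of $G$ and let $A:=\{v_1,v_2\}$.

Let $Q_1,\ldots,Q_m$ be pairwise vertex-disjoint induced paths in $G-S$, each with a colour in $\{1,2,3\}$. A path may consist of a single vertex. Let $V_c$ be the set of vertices on the paths of colour $c$, and let $X:=S\cup V_1\cup V_2\cup V_3$. The components of $G-X$ are called \defin{pockets}. We say that $Q_1,\ldots,Q_m$ is a \defin{peeling} if $A\subseteq X$ and
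\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
  \item\label{proper} any two of the paths that touch have different colours;
  \item\label{anchored} for each $c\in\{1,2,3\}$, every component of $G[X\setminus V_c]$ contains a vertex of $A$; and
  \item\label{pockets} every pocket either touches exactly two of the paths, and these two touch each other, or it touches $S$ and at most one of the paths.
\end{enumerate}
A peeling is \defin{complete} if $X=V(G)$. Properties \ref{proper} and \ref{anchored} give us the conclusion, while \ref{pockets} is what allows a peeling to be extended.

\begin{lem}\label{complete}
  In a complete peeling, the following hold for each $c\in\{1,2,3\}$:
  \begin{enumerate}[label=\rm(\roman*),nosep]
    \item $G[V_c]$ is a linear forest;
    \item every vertex of $V_c$ has a neighbour outside $V_c$; and
    \item every component of $G-V_c$ contains a vertex of $A$. If $S=\emptyset$, then $G-V_c$ is connected.
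  \end{enumerate}
\end{lem}

\begin{proof}
  The paths are induced, and by \ref{proper} no two paths of colour $c$ touch. This gives (i). By (i), a vertex of $V_c$ has at most two neighbours in $V_c$. Since $G$ has minimum degree at least $3$, this gives (ii), and it also shows that $G-V_c$ is non-empty. The first part of (iii) is \ref{anchored}. If $S=\emptyset$, then $A$ consists of two adjacent vertices, so at most one component of $G-V_c$ contains a vertex of $A$.
\end{proof}

\begin{lem}\label{start}
  A peeling exists.
\end{lem}

\begin{proof}
  If $S\ne\emptyset$, take the empty sequence. Then $X=S=A$, and every pocket touches $S$ because $G$ is connected.

  If $S=\emptyset$, let $Q_1$ be the vertex $v_1$, with colour $1$, and let $Q_2$ be the vertex $v_2$, with colour $2$. Then $X=A$, so \ref{proper} and \ref{anchored} hold. Since $G$ is $3$-connected, $G-\{v_1,v_2\}$ is the only pocket, and it touches both $v_1$ and $v_2$. Thus \ref{pockets} holds.
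\end{proof}

\section{Choosing the Paths: Proof of Theorems~\ref{main} and~\ref{partition}}\label{paths}

We extend a peeling by removing a path from one of its pockets. Property \ref{pockets} can then fail in two ways: a new pocket might touch too many paths, or too few. We deal with these in turn.

\subsection{Choosing the Ends}

The next lemma is the only place where the peeling process uses planarity.

\begin{lem}\label{ends}
  Let $K$, $P$ and $P'$ be pairwise vertex-disjoint connected subgraphs of a planar graph, and suppose that every two of them touch. Then $K$ has a vertex $\ell$ with a neighbour in $P$ and a vertex $r$ with a neighbour in $P'$ such that, for every path $Q$ in $K$ from $\ell$ to $r$, no component of $K-V(Q)$ touches both $P$ and $P'$.
\end{lem}

\begin{proof}
  Delete all vertices outside $K\cup P\cup P'$, contract $P$ to a vertex $a$, contract $P'$ to a vertex $b$, and discard loops and duplicate edges. Fix a plane embedding of the resulting simple planar graph $H$. Both $a$ and $b$ have neighbours in the connected graph $K$. Hence the edge $ab$ lies on a cycle of $H$, and so it is incident with two distinct faces $F$ and $F'$.

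  Let $a\ell$ be the edge next to $ab$, in the cyclic order around $a$, on the side of $F$. Let $br$ be the edge next to $ab$, in the cyclic order around $b$, on the side of $F'$. Since $H$ is simple and $a$ and $b$ have degree at least $2$, both $\ell$ and $r$ are in $K$. By construction, $\ell$ is on the boundary of $F$ and $r$ is on the boundary of $F'$.

  Let $Q$ be a path in $K$ from $\ell$ to $r$, and suppose that a component $D$ of $K-V(Q)$ touches both $P$ and $P'$. Then $H$ has a cycle $C$ that contains the edge $ab$ and has all its other vertices in $D$. The faces $F$ and $F'$ lie on opposite sides of $C$. Neither $\ell$ nor $r$ is on $C$, so these two vertices also lie on opposite sides of $C$. But $Q$ joins them and is disjoint from $C$, which contradicts the Jordan curve theorem.
\end{proof}

\subsection{Eliminating Trapped Components}

It is tempting to join $\ell$ to $r$ by a shortest path $Q$. However, there might then be a vertex whose only neighbours are three consecutive vertices of $Q$. Such a vertex becomes isolated when the colour of $Q$ is deleted. The following lemma, which adapts an argument of Tutte \cite{tutte}, avoids every obstruction of this kind.

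\begin{lem}\label{reroute}
  Let $G$ be a $3$-connected graph, let $X\subseteq V(G)$ be non-empty, let $K$ be a component of $G-X$, and let $\ell,r\in V(K)$. Then one can find, in polynomial time, an induced path $Q$ in $K$ from $\ell$ to $r$ such that every component of $K-V(Q)$ touches $X$.
\end{lem}

\begin{proof}
  Let $Q=q_0,\ldots,q_t$ be any path in $K$ from $\ell$ to $r$. Call a component of $K-V(Q)$ \defin{trapped} if it does not touch $X$, and let $W(Q)$ be the set of vertices in the components that are not trapped. Thus $W(Q)$ consists of the vertices of $K-V(Q)$ that are joined to $X$ by a path in $G-V(Q)$.

  All neighbours of a trapped component $D$ lie on $Q$. They separate $D$ from $X$, so there are at least three of them. Let $a(D)<b(D)$ be the least and greatest indices $i$ for which $q_i$ has a neighbour in $D$, and let $I(D)$ be the open real interval $(a(D),b(D))$.

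  We use two operations, neither of which changes the ends of $Q$.
  \begin{enumerate}[label={[r\arabic*]},leftmargin=3em]
    \item\label{shortcut} If $Q$ has a chord, use it to shorten $Q$. The new path $Q'$ has $V(Q')\subsetneq V(Q)$, so $W(Q')\supseteq W(Q)$.
    \item\label{detour} Suppose that there are a trapped component $D$ and an integer $i\in I(D)$ such that $q_i$ has a neighbour in $X\cup W(Q)$. Replace the subpath $q_{a(D)},\ldots,q_{b(D)}$ by a path with the same ends whose interior lies in $D$. The new path $Q'$ avoids $W(Q)\cup\{q_i\}$, so $W(Q')\supseteq W(Q)\cup\{q_i\}$.
  \end{enumerate}
  Each operation increases the pair $(|W(Q)|,-|V(Q)|)$ lexicographically. After $O(|V(G)|^2)$ operations, each taking polynomial time, we therefore reach a path $Q$ to which neither applies. This path is induced.

  Suppose, for a contradiction, that some component of $K-V(Q)$ is still trapped. Let $(a,b)$ be a maximal interval in the union of the intervals $I(D)$ over all trapped components $D$. Let $Y$ consist of the vertices $q_i$ with $a<i<b$ together with the vertices of every trapped component $D$ with $I(D)\subseteq(a,b)$. Then $Y$ is non-empty. We claim that $q_a$ and $q_b$ are the only vertices outside $Y$ that can have a neighbour in $Y$.

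  A trapped component contained in $Y$ has all its neighbours among $q_a,\ldots,q_b$. Now consider a vertex $q_i$ with $a<i<b$.
  \begin{itemize}[nosep]
    \item Since $Q$ is induced, the neighbours of $q_i$ on $Q$ are $q_{i-1}$ and $q_{i+1}$.
    \item Since $i\in I(D)$ for some trapped $D$ and \ref{detour} does not apply, $q_i$ has no neighbour in $X\cup W(Q)$.
    \item If $q_i$ has a neighbour in a trapped component $D'$, then $a(D')\le i\le b(D')$. Hence $I(D')$ intersects $(a,b)$. By maximality, $I(D')\subseteq(a,b)$, so $V(D')\subseteq Y$.
  \end{itemize}
  Every neighbour of $q_i$ lies in $V(K)\cup X$, so these cases prove the claim. Thus $\{q_a,q_b\}$ separates $Y$ from the non-empty set $X$, which contradicts the $3$-connectivity of $G$.
\end{proof}

\subsection{The Algorithm}

The algorithm $\textsc{PathPeeling}(G,S)$ starts with the peeling from Lemma~\ref{start}. While there is a pocket $K$, it chooses vertices $\ell,r\in V(K)$ by one of the following rules. By \ref{pockets}, exactly one rule applies.
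\begin{enumerate}[label={[pp\arabic*]},leftmargin=3.5em,nosep]
  \item\label{two} If $K$ touches two paths $P$ and $P'$, obtain $\ell$ and $r$ by applying Lemma~\ref{ends} to $K$, $P$ and $P'$ in the planar graph $G-S$.
  \item\label{one} If $K$ touches exactly one path $P$, let $\ell$ have a neighbour in $P$ and let $r$ have a neighbour in $S$.
  \item\label{zero} If $K$ touches no path, let $\ell=r$ have a neighbour in $S$.
\end{enumerate}
The algorithm then applies Lemma~\ref{reroute} to obtain an induced path $Q$ in $K$ from $\ell$ to $r$. It gives $Q$ a colour that is not used by any of the at most two paths touching $K$, and appends $Q$ to the sequence.

\begin{thm}\label{algorithm}
  If $G$ is $3$-connected and $G-S$ is planar, then $\textnormal{\textsc{PathPeeling}}(G,S)$ produces a complete peeling in polynomial time.
\end{thm}

\begin{proof}
  Each iteration takes polynomial time and enlarges $X$, so it suffices to show that an iteration preserves \ref{proper}--\ref{pockets}. Below, $X$ and $V_c$ refer to the sets before $Q$ is appended. Note that $X\supseteq A$ is non-empty, as Lemma~\ref{reroute} requires.

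  Every earlier path that touches $Q$ also touches $K$. The choice of the colour of $Q$ therefore preserves \ref{proper}.

  For \ref{anchored}, fix a colour $c$. If $Q$ has colour $c$, then the graph $G[X\setminus V_c]$ does not change. Otherwise, the connected set $V(Q)$ is added to it, and we need $Q$ to touch $X\setminus V_c$. In cases \ref{one} and \ref{zero}, $Q$ touches $S\subseteq X\setminus V_c$. In case \ref{two}, $Q$ touches both $P$ and $P'$. These two paths touch each other by \ref{pockets}, so their colours differ by \ref{proper}, and at least one of them does not have colour $c$.

  For \ref{pockets}, the pockets other than $K$ are unchanged and do not touch $Q$. The new pockets are the components of $K-V(Q)$. Let $D$ be one of them. Since $K$ is connected, $D$ touches $Q$. Moreover, $D$ touches at most one earlier path. This follows from Lemma~\ref{ends} in case \ref{two}, and is immediate in the other cases.

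  Suppose that $D$ touches an earlier path. That path touches $K$, so it touches $Q$ by the choice of $\ell$ and $r$. Thus $D$ touches exactly two paths, and these touch each other. Suppose instead that $D$ touches no earlier path. By Lemma~\ref{reroute}, $D$ touches $X$, so it touches $S$, and $Q$ is the only path it touches. In both cases $D$ satisfies \ref{pockets}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partition}]
  Apply Theorem~\ref{algorithm} with $S=\emptyset$. Parts (a) and (b) follow from Lemma~\ref{complete}(i) and (iii). By Lemma~\ref{complete}(ii), each set $V(G)\setminus V_c$ is a connected dominating set. Observation~\ref{leaves} now gives spanning trees $T_1,T_2,T_3$ with $V_c\subseteq\Lambda(T_c)$ for each $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  One of the sets $V_1,V_2,V_3$ contains at least a third of $R$, so one of $T_1,T_2,T_3$ has at least $|R|/3$ leaves in $R$. The matching upper bound on the infimum is \eqref{upper}.
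\end{proof}

\section{Prescribed Leaves on Surfaces}\label{surfaces}

The \defin{Euler genus} of a graph is the least Euler genus of a surface in which it embeds. It does not increase when edges are deleted or contracted. A simple bipartite graph with $n\ge3$ vertices and Euler genus at most $g$ has at most $2(n+g-2)$ edges, by Euler's formula. We also use the following planarization theorem.

\begin{thm}[Eppstein \cite{eppstein}]\label{planarize}
  Every $n$-vertex graph of Euler genus $g$ has a set of $O(\sqrt{gn})$ vertices whose deletion leaves a planar graph.
\end{thm}

The next two lemmas show that each exceptional vertex costs only a constant number of leaves.

\begin{lem}\label{apex}
  Let $G$ be $3$-connected, let $S\subseteq V(G)$ be a non-empty set such that $G-S$ is planar, and let $R\subseteq V(G)$. Then there is a set $L\subseteq R\setminus S$ with $|L|\ge|R\setminus S|/3$ such that every vertex of $L$ has a neighbour outside $L$ and every component of $G-L$ contains a vertex of $S$.
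\end{lem}

\begin{proof}
  Take a complete peeling from Theorem~\ref{algorithm}, and let $L$ be the largest of the three sets $V_c\cap R$. By Lemma~\ref{complete}(ii), every vertex of $V_c$ has a neighbour outside $V_c$. Hence every vertex of $L$ has a neighbour outside $L$, and every component of $G-L$ contains a component of $G-V_c$. The latter contains a vertex of $S$, by Lemma~\ref{complete}(iii).
\end{proof}

\begin{lem}\label{reconnect}
  Let $G$ be a connected graph with at least three vertices. Let $L\subseteq V(G)$ be such that every vertex of $L$ has a neighbour outside $L$ and $G-L$ has at most $k$ components. Then some spanning tree of $G$ has at least $|L|-2(k-1)$ leaves in $L$.
\end{lem}

\begin{proof}
  Suppose that $G-L$ is disconnected. Assign each vertex of $G-L$ to its own component, and each vertex of $L$ to a component in which it has a neighbour. Since $G$ is connected, some edge $xy$ has its ends assigned to different components. Replacing $L$ by $L\setminus\{x,y\}$ reduces the number of components, and every vertex of $L$ still has a neighbour outside $L$. After at most $k-1$ such steps, Observation~\ref{leaves} applies.
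\end{proof}

Applying these lemmas directly to an $n$-vertex graph would give an error term of $O(\sqrt{gn})$. To replace $n$ by $|R|$, we first shrink the part of the graph outside $R$, and then restore $3$-connectivity.

\begin{proof}[Proof of Theorem~\ref{genus}]
  If $g=0$, this is Theorem~\ref{main}. If $g\ge1$ and $|R|\le\max\{g,2\}$, then $|R|/3\le\sqrt{g|R|}$ and there is nothing to prove. So assume that $1\le g<|R|$ and $|R|\ge3$.

  Let $G_1$ be the simple graph obtained from $G$ by contracting each component of $G-R$ to a vertex, and let $U$ be the set of these vertices. The set $U$ is independent in $G_1$. Each $u\in U$ has at least three neighbours in $R$, since otherwise its neighbours would separate the corresponding component of $G-R$ from the rest of $R$. Counting the edges between $U$ and $R$ gives $3|U|\le2(|U|+|R|+g-2)$, so $|U|\le4|R|$. By Theorem~\ref{planarize}, there is a non-empty set $S_1\subseteq V(G_1)$ of size $k=O(\sqrt{g|R|})$ such that $G_1-S_1$ is planar. Fix a plane embedding of $G_1-S_1$.

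  Form a graph $G_2$ from $G_1$ as follows. Replace each $u\in U$ by a wheel $W_u$ whose rim has $3\deg_{G_1}(u)$ vertices. Split the rim into triples of consecutive vertices, one triple for each neighbour $x$ of $u$, and join $x$ to all three vertices of its triple. If $u\notin S_1$, arrange the triples so that those of the neighbours outside $S_1$ appear in the cyclic order given by the embedding. Let $S$ consist of $S_1\cap R$ and the vertices of the wheels $W_u$ with $u\in S_1\cap U$. Then $G_2-S$ is planar, and $G_2[S]$ has at most $k$ components.

  We claim that $G_2$ is $3$-connected. It has at least four vertices. Let $Y\subseteq V(G_2)$ with $|Y|\le2$. For each $u\in U$, the graph $W_u-Y$ is connected, and it touches every neighbour of $u$ that is not in $Y$. Contracting each $W_u-Y$ therefore turns $G_2-Y$ into $G_1-(Y\cap R)$. This graph is a contraction of $G-(Y\cap R)$, so it is connected. Hence $G_2-Y$ is connected.

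  Apply Lemma~\ref{apex} to $G_2$, $S$ and $R$. We obtain $L\subseteq R$ with $|L|\ge(|R|-k)/3$ such that $G_2-L$ has at most $k$ components and every vertex of $L$ has a neighbour outside $L$ in $G_2$. Both $G_2$ and $G$ turn into $G_1$ when connected sets disjoint from $R$ are contracted. It follows that $G-L$ also has at most $k$ components, and that every vertex of $L$ has a neighbour outside $L$ in $G$. By Lemma~\ref{reconnect}, some spanning tree of $G$ has at least
  \[
    \frac{|R|-k}{3}-2(k-1)=\frac{|R|}{3}-O\bigl(\sqrt{g|R|}\bigr)
  \]
  leaves in $R$.
\end{proof}

\section{Applications}\label{applications}

\subsection{Weights, Cuts and Connected Dominating Sets}

Because the partition in Theorem~\ref{partition} does not depend on $R$, it gives more than Theorem~\ref{main}. A \defin{fractional packing} of connected dominating sets assigns non-negative weights to these sets so that the sets containing any one vertex have total weight at most $1$. Its \defin{value} is the sum of all the weights.

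\begin{cor}\label{consequences}
  Let $G$ be a $3$-connected planar graph.
  \begin{enumerate}[label=\rm(\alph*),nosep]
    \item For any non-negative weights on the vertices of $G$, the leaves of some spanning tree carry at least a third of the total weight.
    \item The vertices of $G$ can be coloured with three colours so that no vertex cut is monochromatic.
    \item $G$ has a fractional packing of connected dominating sets of value $3/2$.
  \end{enumerate}
  Each of the constants $1/3$, $3$ and $3/2$ is best possible.
\end{cor}

\begin{proof}
  Let $V_1,V_2,V_3$ be as in Theorem~\ref{partition}, so that each $V(G)\setminus V_c$ is a connected dominating set. For (a), take the heaviest class. For (b), note that deleting any subset of $V_c$ leaves a graph that contains this connected dominating set, and is therefore connected. For (c), give weight $1/2$ to each of the three sets $V(G)\setminus V_c$.

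  For sharpness, take $G$ and $R$ as in \eqref{upper}, with $m$ large. This settles (a) directly. Every connected dominating set contains at least $2|R|/3-1$ vertices of $R$, so every fractional packing has value at most $|R|/(2|R|/3-1)$, which tends to $3/2$. Finally, suppose that two colours suffice in (b), and let $L$ be the larger of the two colour classes restricted to $R$. Then $G-L$ is connected, and every vertex of $L$ has a neighbour outside $L$ because its triangle has a vertex outside $R$. Thus $|R|/2\le|L|\le|R|/3+1$, which is false for large $m$.
\end{proof}

\subsection{Flexible List Colouring}

Suppose that each vertex of a graph has a list of $k$ colours, and that some vertices each request one colour from their list. The graph is \defin{$\epsilon$-flexibly $k$-choosable} if there is always a proper colouring from the lists that grants at least an $\epsilon$ fraction of the requests. Robust connectivity was introduced for the sake of the following result.

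\begin{thm}[Bradshaw, Masa\v{r}\'ik and Stacho \cite{bms}; see also \cite{bmns}]\label{flexible}
  Every $3$-connected non-regular graph $G$ of maximum degree $\Delta$ is $\frac{\kr(G)}{2\Delta}$-flexibly $\Delta$-choosable.
\end{thm}

For planar graphs, the bound in \cite{bmns} makes this fraction at least $21/(512\Delta)$. Theorem~\ref{main} improves it by a factor of more than four.

\begin{cor}
  Every $3$-connected non-regular planar graph of maximum degree $\Delta$ is $\frac{1}{6\Delta}$-flexibly $\Delta$-choosable.
\end{cor}

\section{Conclusions}\label{conclusions}

We have shown that a third of any prescribed set of vertices in a $3$-connected planar graph can be made leaves of a spanning tree, and that no larger fraction can be guaranteed. Three related problems remain.
\begin{enumerate}
  \item What is the infimum of $\kr(G)$ over $4$-connected planar graphs? It is at least $1/3$ by Theorem~\ref{main}, and antiprisms with $R=V(G)$ show that it is at most $1/2$. The upper bound would be attained if every such graph could be partitioned into two connected dominating sets.
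  \item Can the error term in Theorem~\ref{genus} be replaced by a function of $g$ alone?
  \item What is the infimum of $\kr(G)$ over planar triangulations? By \cite{bmns}, this is equivalent to determining how large an induced forest every planar graph must contain. The value $1/2$ conjectured by Albertson and Berman was recently disproved \cite{makarov,jung}, and the infimum is at most $25/52$ \cite{cgj}.
\end{enumerate}

\end{document}
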